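\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{S}}
\newcommand{\Pd}{\mathcal{P}^2}
\newcommand{\ld}{\mathrm{D}_{\mu}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

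\begin{document}

\title[BSDEs with non-convex constraints in law]{Backward Stochastic Differential Equations with Normal Constraints in Law: Solvability without Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briand, Cardaliaguet, Chaudru de Raynal and Hu solved the backward SDE whose law is kept in a set $\{H\geq0\}$ by normal reflection, for smooth and concave $H$. We determine what happens without concavity. For every closed set of laws with a prox-regular lift, the equation has a unique maximal solution, which may explode. It has global solutions obeying the usual quadratic estimate if and only if the set carries a Lyapunov function for the convex order. For confining sets this condition is also equivalent to mere existence for all Lipschitz McKean--Vlasov data. If moreover $H$ is linear in the measure, it reduces to one inequality for a convex function on $\R^n$.
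\end{abstract}

\maketitle

\section{Introduction}

This paper deals with backward stochastic differential equations (BSDEs) in which a deterministic reflection enforces a constraint on the law of the solution. Briand, Elie and Hu \cite{BEH} introduced such equations for a scalar unknown pushed upwards; see \cite{HMW} for law-dependent drivers in that setting. Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH} then considered vector unknowns and general constraints, with a reflection along the normal in the Wasserstein space. Their forward theory needs no convexity, whereas their backward theory assumes a concave constraint function. Concavity is also assumed by Qian \cite{Qi}, whose constraint involves both the position and its law. Qu and Wang \cite{QW} and Niu, Qu and Wang \cite{NQW} allow non-convex domains for a constraint on the mean. For constraints on the paths, non-convex domains are studied in \cite{CNR,ACNR}.

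Our purpose is to replace concavity by a condition which is both necessary and sufficient.

\subsection{Outline of the paper}

\subsubsection*{On BSDEs with normal constraint in law} The equation of \cite{BCCH} is
\begin{equation}\label{eq:source}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+\int_t^T\ld H([Y_s])(Y_s)\,dK^H_s,\\
&H([Y_t])\geq0,\qquad \int_0^TH([Y_s])\,dK^H_s=0,
\end{aligned}\right.
\end{equation}
where $[Y]$ is the law of $Y$, $\ld H$ is the Lions derivative, and $K^H$ is deterministic, continuous and nondecreasing. Existence and uniqueness are proved in \cite[Section 4.1]{BCCH} for Lipschitz $f$, when $H$ is of class $C^2$ and its lift to $L^2$ is concave, with a bounded Lipschitz gradient which is bounded away from zero near $\{H=0\}$.

\subsubsection*{The role of concavity} The assumption cannot simply be deleted. In dimension one, let $H(\mu)=\chi(\int x^2d\mu-1)$, where $\chi$ is smooth, nondecreasing, equal to the identity near $0$, and locally constant outside $[-1/2,1/2]$. All the other assumptions of \cite{BCCH} hold. For $f=0$ and $\xi=B_T/\sqrt T$,
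\begin{equation}\label{eq:example}
Y_t=B_t/\sqrt t,\qquad Z_t=1/\sqrt t,\qquad dK^H_t=dt/(4t)
\end{equation}
solves the equation on $(0,T]$. By uniqueness (Theorem \ref{thm:max}) there is no solution on $[0,T]$.

The mechanism is as follows. When time runs backward, the conditional expectation lowers the law in the convex order, and the reflection projects it back onto the constraint set. We call this pair of operations a \emph{descent}. If the lift of the set is convex, the projection has nothing to do. In general it may restore the variance just removed, and then the law can descend forever.

\subsubsection*{Main results} We replace $\{H\geq0\}$ by any closed set $\C$ of laws whose lift is prox-regular. Neither smoothness nor interior points are required, and the driver may depend on the law of $(Y,Z)$.

Theorem \ref{thm:max} gives a unique maximal solution. It is global unless the reflection and $\E\int|Z|^2$ both explode.

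Theorem \ref{thm:global} is the main result. The equation has global solutions with the quadratic estimate found in \cite{BCCH} \emph{if and only if} $\C$ carries a Lipschitz-type function, comparable to the second moment, which small descents decrease by at least the variance they remove. This condition involves neither time nor the Brownian motion. For a convex lift the second moment itself is such a function, so the theorem of \cite{BCCH} follows without its regularity assumptions. Corollary \ref{cor:ex} lists non-convex cases.

Theorem \ref{thm:conf} shows that, for confining sets, existence for all data already implies the estimate. This fails for general sets (Remark \ref{rem:caps}). Finally, for confining constraints of the form $\int h\,d\mu\geq0$, Theorem \ref{thm:lin} states that all data are solvable if and only if
\[
\nabla\varphi\cdot\nabla h\leq\lambda h-1\quad\text{on }\R^n
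\]
for some convex $\varphi\in C^{1,1}$ and some $\lambda\in\R$. This always holds if $n=1$, and may fail if $n\geq2$.

Several ideas are borrowed. Uniqueness uses the Gronwall argument of the forward part of \cite{BCCH}. Existence uses Moreau's catching-up scheme \cite{Mo}, known for prox-regular sets from \cite{CG} among others, in place of penalization. Lyapunov functions defined by chains with a cost are classical in dynamics, see \cite{FP}. The exploding solutions of Section \ref{sec:conf} use coupling from the past \cite{PW}.

\subsection{Organization of this work} The rest of the introduction collects the geometric tools. Section \ref{sec:max} constructs the maximal solution, Section \ref{sec:global} proves the criterion for global solutions, and Section \ref{sec:conf} treats confining and linear constraints.

\subsection{Notations and mathematical tools}

\subsubsection*{Notations} Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\F_t)$, and let $\E_t=\E[\,\cdot\,|\F_t]$. Set $\LL_t=L^2(\F_t;\R^n)$ and $\LL=\LL_T$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$. The space $\Pd(\R^n)$ carries the distance $W_2$, and $\|\mu\|^2=\int|x|^2d\mu$. We write $C^{1,1}$ for the functions with a Lipschitz gradient.

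We write $\mu'\preceq\mu$ if $\int\varphi\,d\mu'\leq\int\varphi\,d\mu$ for all convex $\varphi$, or equivalently for all convex $\varphi\in C^{1,1}$. By Strassen's theorem \cite{St}, this holds if and only if there are $U\sim\mu'$ and $X\sim\mu$ with $\E[X|U]=U$. In that case $\|X-U\|^2=\|\mu\|^2-\|\mu'\|^2$.

\subsubsection*{Prox-regular sets of laws} Let $\C\subset\Pd(\R^n)$ be closed and nonempty. Its lift is $\tC=\{X\in\LL:[X]\in\C\}$, and $\dist$ denotes the distance to $\tC$. For $X\in\tC$, the cone $N(X)$ of \emph{inward} proximal normals consists of the $V\in\LL$ such that, for some $c$, $\langle V,X-X'\rangle\leq c\|X-X'\|^2$ for all $X'\in\tC$. Our standing assumption is prox-regularity:
\begin{description}
\item[(Hr)] There is $r>0$ such that, for all $X,X'\in\tC$ and $V\in N(X)$,
\begin{equation}\label{eq:prox}
\langle V,X-X'\rangle\leq\frac{\|V\|}{2r}\,\|X-X'\|^2.
\end{equation}
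\end{description}
It holds for every $r$ if $\tC$ is convex. It also holds in the following smooth case, which contains the setting of \cite{BCCH} with concavity removed:
\begin{description}
\item[(HH)] $\C=\{H\geq0\}$, the lift of $H$ is differentiable with an $L_H$-Lipschitz gradient $\nabla H(X)=\ld H([X])(X)$, and $\|\nabla H(X)\|\geq\beta>0$ whenever $H([X])=0$.
\end{description}
Indeed, $N(X)$ is then $\R_+\nabla H(X)$ if $H([X])=0$ and $\{0\}$ otherwise, and Taylor's formula gives \eqref{eq:prox} for any $r$ with $rL_H\leq\beta$.

\begin{lemme}\label{lem:proj} Assume \A{Hr}.
\begin{enumerate}
\item[(i)] If $\dist(X)<r$, then $X$ has a unique nearest point $\Pi X$ in $\tC$, and $\Pi X-X\in N(\Pi X)$. The map $\Pi$ is $2$-Lipschitz on $\{\dist\leq r/2\}$. If $X\in\tC$, $V\in N(X)$ and $\|V\|<r$, then $\Pi(X-V)=X$.
\item[(ii)] $\dist(X)$ depends only on $\mu=[X]$. If it is less than $r$, then $\Pi X=\pi_\mu(X)$ for a Borel map $\pi_\mu$. We set $\Pi\mu=\pi_\mu\sharp\mu$.
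\item[(iii)] Let $X\in\tC$ and $F\in\LL$, let $\mathcal G$ be a $\sigma$-field, and set $U=\E[X+F|\mathcal G]$ and $\eta=\|X-\E[X|\mathcal G]\|$. If $\eta+\|F\|<r$, then
\[
\|\Pi U-U\|\leq\|F\|+\frac2r(\eta+\|F\|)^2.
\]
\end{enumerate}
\end{lemme}

\begin{proof}
(i) In a Hilbert space, a closed set satisfying \eqref{eq:prox} has a unique nearest point to every point at distance less than $r$ \cite[Theorem 4.1]{PRT}. Normality follows by expanding $\|X-X'\|^2\geq\|X-\Pi X\|^2$. The Lipschitz bound follows by adding \eqref{eq:prox} at two projections. The last claim follows by expanding $\|X-V-X'\|^2$.

(ii) (Compare \cite{CSS} for invariant monotone operators.) We have $\dist(X)=\inf_{\tilde\mu\in\C}W_2([X],\tilde\mu)$. This is clear for simple $X$, since $\F_T$ is atomless, and it extends by continuity. Choose $X',P_1,P_2\in\LL$ such that each $(X',P_i)$ has the law of $(X,\Pi X)$, and $P_1,P_2$ are conditionally independent given $X'$. Both $P_i$ are nearest points to $X'$. Hence they coincide, and so they are a function $\pi_\mu$ of $X'$. The same function gives a nearest point to any variable of law $\mu$.

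(iii) By (ii), $V=\Pi U-U$ is $\mathcal G$-measurable. Therefore
\[
\|V\|^2=\langle V,\Pi U-X-F\rangle\leq\|V\|\Big(\|F\|+\frac1{2r}\|\Pi U-X\|^2\Big),
\]
and $\|\Pi U-X\|\leq2\|U-X\|\leq2(\eta+\|F\|)$.
\end{proof}

From now on \A{Hr} is in force and, decreasing $r$ if needed, $r\leq1$.

\section{The maximal solution}\label{sec:max}

The terminal value is any $\xi\in\tC$, and the driver satisfies the following assumption.
\begin{description}
\item[(Hf)] The map $f(t,y,z,\lambda)$, with $\lambda\in\Pd(\R^n\times\R^{n\times d})$, is progressively measurable. There are a constant $L$ and a progressive process $\ell$ with $\|\ell_t\|\leq L$ such that
\[
|f(t,y,z,\lambda)-f(t,y',z',\lambda')|\leq L(|y-y'|+|z-z'|)+\ell_t\,W_2(\lambda,\lambda').
\]
Moreover $f^0_t:=f(t,0,0,\delta_0)$ satisfies $\int_0^T\|f^0_t\|\,dt<\infty$.
\end{description}

\begin{df}
A \emph{solution} on $[s,T]$ is a quadruple $(Y,Z,\nu,K)$, where $Y$ is continuous and adapted with $\E\sup|Y|^2<\infty$, $Z$ and $\nu$ are progressive with $\int_s^T\|Z_u\|^2du<\infty$, and $K$ is deterministic, continuous and nondecreasing, such that
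\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&Y_u=\xi+\int_u^Tf(a,Y_a,Z_a,[Y_a,Z_a])\,da-\int_u^TZ_a\,dB_a+\int_u^T\nu_a\,dK_a,\qquad Y_u\in\tC,\\
&\nu_u\in N(Y_u)\ \text{ and }\ \|\nu_u\|=1\quad\text{for $dK$-a.e. }u.
\end{aligned}\right.
\end{equation}
\end{df}

Under \A{HH} this is \eqref{eq:source}, with $dK=\|\nabla H(Y)\|\,dK^H$. We identify $K$ with $dK$, take $K_0=0$ for global solutions, and use the same terminology on any interval $[s,t]$. Writing $g_u$ for the driver evaluated along the solution, we set
\[
P[s,t]=\int_s^t\|g_u\|\,du,\qquad \En[s,t]=\int_s^t\|Z_u\|^2du,\qquad \Nn[s,t]=\sup_{[s,t]}\|Y_u\|+\En[s,t]^{1/2},
\]
and $K[s,t]=K_t-K_s$. The interval is omitted when it is clear.

\begin{thm}\label{thm:max}
Assume \A{Hr} and \A{Hf}. On each interval $[s,T]$ equation \eqref{eq:main} has at most one solution, and this solution satisfies
\begin{equation}\label{eq:dK}
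dK_u\leq\Big(2\|g_u\|+\frac4r\|Z_u\|^2\Big)du.
\end{equation}
Either there is a solution on $[0,T]$, or there is $\tau\in[0,T)$ such that a solution on $[s,T]$ exists exactly when $s>\tau$. In the second case both $K[s,T]$ and $\En[s,T]$ tend to $+\infty$ as $s\downarrow\tau$.
\end{thm}

\subsection{Approximate solutions}
In this subsection the driver is a given progressive process $g$ with $P<\infty$. For $\delta\in[0,1]$, a \emph{$\delta$-solution} is defined like a solution, with the constraints relaxed as follows: for every $u$ there is $\hat Y_u\in\tC$ with $\|Y_u-\hat Y_u\|\leq\delta$, and $\nu_u\in N(\hat Y_u)$, $\|\nu_u\|=1$ for $dK$-a.e.\ $u$. Since the stochastic integral is orthogonal to $\LL_u$, any $\delta$-solution satisfies
\begin{equation}\label{eq:basic}
\|Y_u-a\|^2+\En[u,t]\leq\big(\|Y_t-a\|+P[u,t]+K[u,t]\big)^2,\qquad a\in\LL_u.
\end{equation}

\begin{lemme}\label{lem:stab}
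Consider two $\delta$-solutions on $[s,t]$ with $K[s,t],K'[s,t]\leq k$, and denote differences by $\Delta$. There is $C_k$, depending only on $k$ and $r$, such that
\[
\sup_{[s,t]}\|\Delta Y_u\|^2+\int_s^t\|\Delta Z_u\|^2du\leq C_k\Big(\|\Delta Y_t\|^2+\Big(\int_s^t\|\Delta g_u\|\,du\Big)^2+\delta\Big).
\]
\end{lemme}

\begin{proof}
By \eqref{eq:prox}, for $dK$-a.e.\ $u$,
\[
\langle\Delta Y_u,\nu_u\rangle\leq2\delta+\frac1{2r}(\|\Delta Y_u\|+2\delta)^2\leq\frac1r\big(\|\Delta Y_u\|^2+6\delta\big),
\]
and the same bound holds for $-\langle\Delta Y_u,\nu'_u\rangle$, $dK'$-a.e. Since $K$ and $K'$ are deterministic, It\^o's formula gives
\[
\|\Delta Y_u\|^2+\int_u^t\|\Delta Z\|^2\leq\|\Delta Y_t\|^2+2\sup\|\Delta Y\|\int_s^t\|\Delta g\|+\frac{24k\delta}r+\frac2r\int_u^t\|\Delta Y\|^2\,d(K+K').
\]
Gronwall's lemma for the atomless measure $d(K+K')$ and Young's inequality conclude the proof.
\end{proof}

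\subsubsection*{The scheme} Fix $s<t$, $X\in\tC\cap\LL_t$ and $0<\delta\leq r/100$. Start from $t_0=t$ and $X_0=X$. As long as $t_j>s$, let $t_{j+1}$ be the smallest time in $[s,t_j]$ such that
\[
\eta_j+p_j\leq\delta,\qquad\text{where}\quad \eta_j=\|X_j-\E_{t_{j+1}}X_j\|,\quad p_j=P[t_{j+1},t_j].
\]
By continuity, $t_{j+1}<t_j$, and $\eta_j+p_j=\delta$ unless $t_{j+1}=s$. Set
\[
U_j=\E_{t_{j+1}}\Big[X_j+\int_{t_{j+1}}^{t_j}g\Big],\qquad X_{j+1}=\Pi U_j,\qquad\kappa_j=\|X_{j+1}-U_j\|\leq\delta.
\]
By Lemma \ref{lem:proj}, $X_{j+1}\in\LL_{t_{j+1}}$. On $[t_{j+1},t_j]$ we can therefore set
\[
V^\delta=\frac{X_{j+1}-U_j}{t_j-t_{j+1}},\qquad Y^\delta_u=\E_u\Big[X_j+\int_u^{t_j}(g+V^\delta)\Big],\qquad\nu^\delta\, dK^\delta=V^\delta du.
\]
This defines a $4\delta$-solution with $Y^\delta_{t_j}=X_j$ and $\hat Y_u=X_{j+1}$. Its energy $\En_j$ on $[t_{j+1},t_j]$ equals $\|X_j+\int g-U_j\|^2$, so that $|\En_j^{1/2}-\eta_j|\leq p_j$. Lemma \ref{lem:proj}(iii) and $p_j\leq r/16$ yield
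\begin{equation}\label{eq:kappa}
\kappa_j\leq p_j+\frac2r(\eta_j+p_j)^2\leq2p_j+\frac4r\En_j.
\end{equation}

\begin{lemme}\label{lem:scheme}
Suppose that $\sum_j\kappa_j\leq k$ for all small $\delta$. Then the scheme reaches $s$ in finitely many steps. As $\delta\to0$ it converges to a solution on $[s,t]$ with $Y_t=X$, which satisfies $K[s,t]\leq k$ and \eqref{eq:dK}. The assumption holds with $k=3r/100$ if $\|X-\E_sX\|+P[s,t]\leq r/100$.
\end{lemme}

\begin{proof}
By \eqref{eq:basic}, $\sum\En_j$ is bounded. Every step not reaching $s$ has $\En_j^{1/2}+2p_j\geq\delta$, so there are finitely many steps. By Lemma \ref{lem:stab}, $Y^\delta_u\to Y_u\in\tC$ in $\LL$, uniformly in $u$, and $Z^\delta\to Z$ in $L^2$. By the equation, $R^\delta_u=\int_u^tV^\delta$ converges uniformly in $\LL$ to some $R_u$. Let $w=2\|g\|+4\|Z\|^2/r$. From \eqref{eq:kappa} and $\kappa_j\leq\delta$ we get, for $u<u'$,
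\[
\|R_u-R_{u'}\|\leq\limsup_{\delta\to0}K^\delta[u,u']\leq\int_u^{u'}w.
\]
Hence $R_u=\int_u^tV$ with $\|V_u\|\leq w_u$ and $\int_s^t\|V\|\leq k$. As $R_u-R_{u'}\in\LL_{u'}$, the process $V$ has a progressive version.

Let $X'\in\tC$, and let $\omega$ be the oscillation of $Y$ in $\LL$ over $[u,u']$. Integrating \eqref{eq:prox} against $dK^\delta$ and letting $\delta\to0$ gives
\[
\langle R_u-R_{u'},Y_u-X'\rangle\leq\Big(\omega+\frac1{2r}(\|Y_u-X'\|+\omega)^2\Big)\int_u^{u'}w.
\]
At every Lebesgue point of $V$ and $w$ we obtain $\langle V_u,Y_u-X'\rangle\leq\frac{w_u}{2r}\|Y_u-X'\|^2$ for all $X'\in\tC$, that is, $V_u\in N(Y_u)$. It remains to set $dK=\|V\|\,du$ and $\nu=V/\|V\|$.

For the last claim let $\rho=r/100$ and argue by induction. If $\sum_{j<m}\kappa_j\leq3\rho$, then $\sum_{j\leq m}\kappa_j\leq4\rho$. So \eqref{eq:basic} with $a=\E_sX$ gives $\sum_{j\leq m}\En_j\leq25\rho^2$, and \eqref{eq:kappa} gives $\sum_{j\leq m}\kappa_j\leq2\rho+100\rho^2/r=3\rho$.
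\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
By \A{Hf}, along any pair $(Y,Z)$,
\begin{equation}\label{eq:P}
P[s,t]\leq\int_s^t\|f^0_u\|\,du+2L\big((t-s)+\sqrt{t-s}\big)\,\Nn[s,t].
\end{equation}
The same inequality without $f^0$ holds for the differences between two pairs.

\step{Step 1: Uniqueness.} Lemma \ref{lem:stab} with $\delta=0$ and \eqref{eq:P} give uniqueness of $(Y,Z)$ on consecutive short intervals. The $\LL$-valued function $u\mapsto\int_u^T\nu\,dK$ is then determined, and $dK$ is its variation. So $dK$ and $\nu$ are unique as well.

Given a solution, $Y$ is uniformly continuous in $\LL$ and $\|Y_t-\E_sY_t\|\leq\|Y_t-Y_s\|$. We may thus cut its time interval into finitely many pieces on which the last claim of Lemma \ref{lem:scheme} applies. On each piece the solution is the limit of the scheme, which proves \eqref{eq:dK}.

\step{Step 2: Local existence.} Let $t>0$ and $X\in\tC\cap\LL_t$, and take $s<t$ with $\|X-\E_sX\|\leq r/200$. The progressive $g$ with $P[s,t]\leq r/200$ form a complete metric space for the distance $\int_s^t\|g-g'\|$. For each of them Lemma \ref{lem:scheme} provides a solution with $K[s,t]\leq1$, and $\Nn[s,t]\leq2(\|X\|+2)$ by \eqref{eq:basic}. By \eqref{eq:P} and Lemma \ref{lem:stab}, the map $g\mapsto f(\cdot,Y,Z,[Y,Z])$ is a contraction of this space when $t-s$ is small. Its fixed point solves the equation on $[s,t]$.

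\step{Step 3: The alternative.} Let $\tau$ be the infimum of those $s$ for which a solution on $[s,T]$ exists. By Step 2, $\tau<T$, and a solution on $[\tau,T]$ can exist only if $\tau=0$. Fix $t>\tau$ close to $\tau$. By \eqref{eq:basic},
\[
\Nn[s,t]\leq2\big(\|Y_t\|+P[s,t]+K[s,t]\big).
\]
Suppose that $K[s,t]$ or $\En[s,t]$ stays bounded as $s\downarrow\tau$. Using \eqref{eq:dK} in the second case, we get $\Nn[s,t]\leq C+6P[s,t]$. Then \eqref{eq:P} bounds $\Nn$ and $P$, and \eqref{eq:dK} bounds $K$. All the integrals in \eqref{eq:main} therefore converge as $s\downarrow\tau$, and the solution extends to $[\tau,T]$. \qed

\section{A necessary and sufficient condition for global solutions}\label{sec:global}

\subsection{The criterion}
Let $\mu\in\C$ and $\mu'\preceq\mu$, with $e:=\|\mu\|^2-\|\mu'\|^2\leq r^2/4$. We call the passage from $\mu$ to $\Pi\mu'$ a \emph{descent} of \emph{gain} $e$. Its \emph{push} $\kappa$ is the distance from $\mu'$ to $\C$. By Strassen's theorem and Lemma \ref{lem:proj}(iii),
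\begin{equation}\label{eq:push}
\kappa\leq\min(\sqrt e,\,2e/r).
\end{equation}
The following assumption takes the place of concavity.
\begin{description}
\item[(HL)] There are a function $\Phi:\C\to\R$ and a constant $A$ such that
\begin{enumerate}
\item[(i)] $\|\mu\|^2\leq\Phi(\mu)\leq A(1+\|\mu\|^2)$ on $\C$;
\end{enumerate}
and for every $R$ there is $\ep>0$ such that, for all $\mu\in\C$ with $\|\mu\|\leq R$,
\begin{enumerate}
\item[(ii)] $|\Phi(\tilde\mu)-\Phi(\mu)|\leq A(1+\|\mu\|)W_2(\mu,\tilde\mu)$ whenever $\tilde\mu\in\C$ and $W_2(\mu,\tilde\mu)\leq\ep$;
\item[(iii)] $\Phi(\Pi\mu')\leq\Phi(\mu)-e$ for every descent from $\mu$ of gain $e\leq\ep$.
\end{enumerate}
\end{description}

\begin{thm}\label{thm:global}
Under \A{Hr}, the following statements are equivalent.
\begin{enumerate}
\item[(a)] There is $A_0$ such that, for every $\xi\in\tC$ and every progressive $g$ with $\int_0^T\|g_t\|^2dt<\infty$, equation \eqref{eq:main} with $f=g$ has a solution on $[0,T]$ satisfying
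\[
\sup_{t\leq T}\|Y_t\|^2+\int_0^T\|Z_t\|^2dt\leq A_0\Big(1+\|\xi\|^2+\int_0^T\|g_t\|^2dt\Big).
\]
\item[(b)] For every $\xi\in\tC$ and every $f$ satisfying \A{Hf}, equation \eqref{eq:main} has a unique solution on $[0,T]$. With $C$ depending only on $\C$, $T$ and $L$,
\[
\sup_{t\leq T}\|Y_t\|^2+\int_0^T\|Z_t\|^2dt+K_T\leq C\Big(1+\|\xi\|+\int_0^T\|f^0_t\|\,dt\Big)^2.
\]
\item[(c)] Assumption \A{HL} holds.
\end{enumerate}
\end{thm}

We call $\C$ \emph{admissible} when these statements hold. By (c), admissibility does not depend on $T$ or $d$. Before proving the theorem we give some examples.

\begin{cor}\label{cor:ex}
Under \A{Hr}, the set $\C$ is admissible in each of the following cases.
\begin{enumerate}
\item[(i)] $\mu'\preceq\mu\in\C$ implies $\mu'\in\C$. This covers every closed convex $\tC$, hence the concave constraints of \cite{BCCH}. It also covers $\{\mu:\int x\,d\mu\in D\}$ for every closed, uniformly prox-regular $D\subset\R^n$, a constraint of the type studied in \cite{QW}.
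\item[(ii)] $\tC$ is star-shaped with respect to a constant $a\in\R^n$.
\item[(iii)] \A{HH} holds, $\|\nabla H\|\leq M$, and $\ld H(\mu)(x)\cdot\ld H(\mu')(x')\geq\beta^2$ for all $\mu,\mu',x,x'$. For $n=1$ the last condition holds as soon as $\ld H\geq\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take $\Phi(\mu)=\|\mu\|^2$. If $\tC$ is convex, Lemma \ref{lem:proj}(iii) holds for every $r$, so $\tC$ is stable under conditional expectations. In the last example the lift is the orthogonal product of $D$ with the space of centered variables.

(ii) Here $\langle V,X-a\rangle\leq0$ for $V\in N(X)$, whence $\|\Pi U-a\|\leq\|U-a\|$. Take $\Phi(\mu)=2\int|x-a|^2d\mu+2|a|^2$.

(iii) Consider a solution on $[s,T]$ with driver $g$ and $dK^H\neq0$. Let $t$ be the first point of the support of $dK^H$, so that $H([Y_t])=0$. Write $Y_t=U+V$, with $U=\E_t[\xi+\int_t^Tg]$ and $V=\E_t\int_t^T\nabla H(Y)\,dK^H$. For every $X\in\LL_t$ we have $\langle\nabla H(X),V\rangle\geq\beta^2K^H[s,T]$. Integrating along the segment from $U$ to $Y_t$,
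\[
\beta^2K^H[s,T]\leq-H([U])\leq M\|U-\xi\|\leq M(\|\xi\|+P).
\]
Since $dK\leq M\,dK^H$, Theorem \ref{thm:max} and \eqref{eq:basic} give (a).
\end{proof}

Clearly (b) implies (a). The next two subsections prove that (c) implies (b) and that (a) implies (c).

\subsection{Sufficiency}
Assume \A{HL}. Consider first a given driver $g$ on $[s,t]$ and a terminal value $X$. Fix $R$, to be chosen below, and run the scheme with $2\delta\leq\ep$, where $\ep$ is given by \A{HL}.

The law of $X_j'=\Pi\E_{t_{j+1}}X_j$ is obtained from $[X_j]$ by a descent of gain $\eta_j^2$. Moreover $\|X'_j-X_j\|\leq2\delta$ and $\|X_{j+1}-X'_j\|\leq2p_j$. Hence, as long as $\|X_j\|\leq R-1$,
\[
\Phi([X_{j+1}])+\eta_j^2\leq\Phi([X_j])+2A(2+\|X_j\|)\,p_j.
\]
Summing, and using \A{HL}(i) and Young's inequality, we obtain
\[
\max_{j\leq m}\|X_j\|^2+\sum_{j<m}\eta_j^2\leq A_1^2\,(1+\|X\|+P)^2,
\]
where $A_1$ depends only on $A$. With $R=1+A_1(1+\|X\|+P)$, this holds for every $m$ by induction. Then \eqref{eq:kappa} bounds $\sum\kappa_j$, and Lemma \ref{lem:scheme} provides a solution. Since $\En_j\leq2\eta_j^2+2p_j^2$, it satisfies
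\begin{equation}\label{eq:lin}
\Nn[s,t]\leq A_2\big(1+\|Y_t\|+P[s,t]\big),
\end{equation}
where $A_2$ depends only on $A$.

Now let $f$ satisfy \A{Hf}. By uniqueness, the maximal solution satisfies \eqref{eq:lin} on every $[s,t]$ on which it is defined. If $t-s$ is smaller than a constant depending on $A_2$ and $L$, then \eqref{eq:P} gives
\[
\Nn[s,t]\leq2A_2\Big(1+\|Y_t\|+\int_s^t\|f^0\|\Big).
\]
Iterating this bound excludes explosion and, with \eqref{eq:dK}, proves (b). \qed

\subsection{Necessity}
Let $\ep\leq r^2/4$. An \emph{$\ep$-chain} is a sequence $\mu_0,\dots,\mu_m$ in $\C$, with $m\geq0$, in which each transition from $\mu_j$ to $\mu_{j+1}$ is of one of two kinds:
\begin{itemize}
\item a descent of gain $e_j\leq\ep$, in which case we set $p_j=0$;
\item a \emph{move} of cost $p_j=W_2(\mu_j,\mu_{j+1})\leq\ep$, in which case we set $e_j=0$.
\end{itemize}
The gain of the chain is $G=\sum e_j$ and its cost is $P=\sum p_j$. Set $Q(\mu)=1+\|\mu\|^2$. We pass from (a) to (c) through the following chain estimate.
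\begin{description}
\item[(Hch)] There is $\Lambda\geq1$ such that, for every $R\geq1$ and some $\ep_R>0$, every $\ep_R$-chain with $Q(\mu_0)\leq R^2$ and $P\leq R$ satisfies
\begin{equation}\label{eq:chain}
Q(\mu_m)+G\leq\Lambda\big(Q(\mu_0)+P^2\big).
\end{equation}
\end{description}

\step{Step 1: Realization of a chain.} Fix an $\ep$-chain, times $t_0>\dots>t_m>0$, and $X_m\in\LL_{t_m}$ of law $\mu_m$. We construct $X_j\in\LL_{t_j}$ of law $\mu_j$ forward in time, together with a process $Y^\circ$ such that $Y^\circ_{t_j}=X_j$.

Let $t'$ be the midpoint of $[t_{j+1},t_j]$, and let $\alpha$ be affine with $\alpha(t')=0$ and $\alpha(t_j)=1$. On the first half $[t_{j+1},t']$ we keep $Y^\circ=X_{j+1}$. To \emph{draw} a variable on one of the two halves means to apply a fixed Borel map to the last variable constructed and to the Brownian increments on that half.

For a move, draw $X_j$ on the first half so that $(X_j,X_{j+1})$ is an optimal coupling. On the second half set $Y^\circ_u=X_{j+1}+\alpha(u)(X_j-X_{j+1})$, and regard this motion as produced by the driver $g$.

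For a descent $\mu_{j+1}=\Pi\mu'$, draw $U\sim\mu'$ on the first half so that $\pi_{\mu'}(U)=X_{j+1}$. Then $V=X_{j+1}-U$ belongs to $N(X_{j+1})$. On the second half, draw $X_j$ from a martingale kernel taking $\mu'$ to $\mu_j$, so that $\E_{t'}X_j=U$, and set
\begin{equation}\label{eq:real}
Y^\circ_u=X_{j+1}-\alpha(u)V+\E_u[X_j-U].
\end{equation}
Here $g=0$ and $\nu^\circ dK^\circ=V\,d\alpha$.

By \eqref{eq:push}, we obtain a $2\sqrt\ep$-solution, with $\hat Y=X_{j+1}$ on $[t_{j+1},t_j]$, such that
\[
\En^\circ=G,\qquad K^\circ[t_m,t_0]\leq\frac{2G}r,\qquad\int\|g\|=P,\qquad\int\|g\|^2=\sum_j\frac{2p_j^2}{t_j-t_{j+1}}.
\]

\step{Step 2: (a) implies \A{Hch}.} Let $\Lambda=3+2A_0+16A_0/T$. Suppose that an $\ep$-chain with $Q(\mu_0)\leq R^2$ and $P\leq R$ violates \eqref{eq:chain}. Replace it by its shortest initial part that does so. Then $m\geq1$ and $G\leq2\Lambda R^2+1$.

Realize this chain with $t_0=T$ and $t_j-t_{j+1}=\frac T4(\frac1m+\frac{p_j}P)$, where $0/0=0$, and extend $g$ by zero. Then $\int_0^T\|g\|^2\leq8P^2/T$. Let $(Y,Z,\nu,K)$ be the solution given by (a) for the data $(X_0,g)$. By \eqref{eq:dK}, both $K$ and $K^\circ$ are bounded in terms of $R$ and the fixed constants. So if $\ep$ is small in terms of $R$, Lemma \ref{lem:stab} gives
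\[
\|Y_{t_m}-X_m\|^2+\int_{t_m}^T\|Z-Z^\circ\|^2\leq1.
\]
Therefore $Q(\mu_m)+G\leq3+2A_0(Q(\mu_0)+8P^2/T)\leq\Lambda(Q(\mu_0)+P^2)$, a contradiction.

\step{Step 3: \A{Hch} implies \A{HL}.} We first work at a fixed scale $R\geq1$. For $\mu\in\C$ let
\[
\Phi_R(\mu)=\sup\Big\{\min\big(R^2,\,Q(\mu_m)+G\big)-2\Lambda R\,P\Big\},
\]
the supremum being taken over the $\ep_R$-chains starting at $\mu$. Only chains with $P\leq R/(2\Lambda)$ matter, since the others give a negative value. For these chains $\Lambda P^2\leq2\Lambda RP$. The trivial chain and \eqref{eq:chain} thus give
\begin{equation}\label{eq:PhiR}
\min\big(R^2,Q(\mu)\big)\leq\Phi_R(\mu)\leq\min\big(R^2,\Lambda Q(\mu)\big).
\end{equation}
Placing one transition in front of a chain shows the following.
\begin{itemize}
\item $|\Phi_R(\mu)-\Phi_R(\tilde\mu)|\leq2\Lambda R\,W_2(\mu,\tilde\mu)$ if $W_2(\mu,\tilde\mu)\leq\ep_R$.
\item $\Phi_R$ does not increase along a descent of gain $e\leq\ep_R$.
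\item If this descent starts at $\mu$ and $2\Lambda Q(\mu)\leq R^2$, then $\Phi_R$ decreases by at least $e$. Indeed, by \eqref{eq:chain}, the chains from $\mu$ with $P\leq R/(2\Lambda)$ have $Q(\mu_m)+G\leq R^2$, so the truncation is inactive for them.
\end{itemize}
We now patch the scales together by setting
\[
\Phi(\mu)=2\sum_{R\in\{1,2,4,\dots\}}\Big(\Phi_R(\mu)-\frac{R^2}{16\Lambda}\Big)_+.
\]
By \eqref{eq:PhiR}, the terms with $R\geq4\Lambda Q(\mu)^{1/2}$ vanish. On a bounded set only finitely many scales are therefore involved, and we take $\ep$ below the corresponding $\ep_R$. Summing geometric series gives \A{HL}(ii) and the upper bound in \A{HL}(i).

Finally, given $\mu$, choose the dyadic $R$ with $2\Lambda Q(\mu)\leq R^2<8\Lambda Q(\mu)$. The corresponding term of the sum is at least $Q(\mu)/2\geq1/2$, which gives the lower bound in \A{HL}(i). Along a descent from $\mu$ of gain $e\leq\ep\leq1/4$, this term decreases by at least $e$, and no other term increases. This is \A{HL}(iii), and the proof of Theorem \ref{thm:global} is complete. \qed

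\begin{rem}\label{rem:caps}
The estimate cannot be removed from statement (a). Let $n=1$ and $a_i=e^{-i^3}$, and let $\tC$ be the union over $i\geq1$ of the caps
\[
\tC_i=\{10i+W:\ \|W\|=1,\ \E W\geq a_i\}.
\]
The normals at $10i+W$ are the $V=aW+b$ with $a\in\R$, $b\geq0$, and $b=0$ unless $\E W=a_i$. They satisfy $\|V\|\geq|a|/2$ and $\langle V,W-W'\rangle\leq|a|\,\|W-W'\|^2/2$ within the cap. As the caps are at distance at least $8$ from each other, \A{Hr} holds with $r=1/2$.

In $\tC_i$, a descent of gain $e$ multiplies $\E W$ by $(1-e)^{-1/2}$. So each cap is admissible, with $\Phi=C_i-2\E W/a_i$, and all data are solvable for the union. However, for $f=0$ and $\xi=10i+W$ with $\E W=a_i$, the solution is $Y_t=10i+\E_tW/\|\E_tW\|$. It has $K_T=i^3$, whereas $\|\xi\|\leq11i$. So $\C$ is not admissible.
\end{rem}

\section{Confining constraints}\label{sec:conf}

\subsection{Existence implies the estimate}
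In this section we prevent the laws from escaping to infinity.
\begin{description}
\item[(Hk)] $\bar R:=\sup_{\mu\in\C}\|\mu\|<\infty$, and there are $R_0,c>0$ such that, for all $X\in\tC$ and $V\in N(X)$,
\[
X\cdot V\leq-c\,\|V\|\,|X|^2\qquad\text{a.s. on }\{|X|>R_0\}.
\]
\end{description}
This holds trivially if all the laws in $\C$ are supported in one ball. It also holds for the linear constraints of the next subsection.

\begin{thm}\label{thm:conf}
Assume \A{Hr} and \A{Hk}. Then \eqref{eq:main} has a solution on $[0,T]$ for every $\xi\in\tC$ and every $f$ satisfying \A{Hf} if and only if \A{HL} holds.
\end{thm}

\begin{proof}
Sufficiency is part of Theorem \ref{thm:global}. Suppose that \A{HL} fails. By Step 3 of the preceding proof, \A{Hch} fails too. We construct data whose solution explodes at time $0$.

\step{Step 1: An infinite sequence of descents.} Suppose that, for some $\ep$, every $\ep$-chain of cost at most $\ep$ had gain at most $1/\ep$. Any $\ep$-chain splits into at most $1+2P/\ep$ such pieces, and $\C$ is bounded, so \A{Hch} would hold. Hence for every large $i$ there is a $(1/i)$-chain with cost at most $1/i$ and gain larger than $i$.

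Let $\varphi_0(x)=(|x|-R_0)_+^2$ and $\sigma(\mu)=(\int\varphi_0\,d\mu)^{1/2}$. This is the distance from $\mu$ to the compact set of laws supported in $\{|x|\leq R_0\}$. Consider a descent with push $\kappa$, and let $U\sim\mu'$ and $V=\Pi U-U$. The convexity of $\varphi_0$ and \A{Hk} give
\[
\sigma(\Pi\mu')^2\leq\sigma(\mu')^2+\E[\nabla\varphi_0(\Pi U)\cdot V]\leq\sigma(\mu)^2-2c\kappa\,\sigma(\Pi\mu')^2.
\]
A move increases $\sigma$ by at most its cost. Tracking the second moment as well, we find along any chain
\[
\sigma(\mu_m)\leq\bar R\Big(1+2c\sum\kappa_j\Big)^{-1/2}+P,\qquad G\leq\bar R^2+2\bar R\Big(\sum\kappa_j+P\Big).
\]
For $l\geq0$, let $\mu^{l,i}$ be the first law of the $i$-th chain at which the accumulated gain reaches $i/2+2l$. The two inequalities show that $\sigma(\mu^{l,i})\to0$ as $i\to\infty$. Along a diagonal subsequence, $\mu^{l,i}\to\mu^l\in\C$ for every $l$. Adding a move at each end of the relevant part of the chain, we conclude:
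\begin{equation}\label{eq:infinite}
\text{for all $l$ and $\ep$ there is an $\ep$-chain from $\mu^l$ to $\mu^{l+1}$ with $P\leq\ep$ and $1\leq G\leq3$.}
\end{equation}

\step{Step 2: Realization in the Brownian filtration.} An infinite concatenation of these chains has no first step in forward time. To make it adapted, we let it forget its past.

Let $s_l=2^{-l}T$, let $s'_l$ be the midpoint of $[s_{l+1},s_l]$, and let $\theta_l=1/(l+2)$. Choose a chain as in \eqref{eq:infinite} with $\ep=\ep_l$, to be fixed in Step 3. Realize it on $[s'_l,s_l]$ as in Section \ref{sec:global}, with one change. In a descent of gain $e>0$, with probability $q=\theta_le\leq1/2$, the variable $X_j$ is drawn afresh from $\mu_j$, independently of the past. The coin and the fresh sample both use the second half of the step.

The law of $X_j$ is still $\mu_j$, but now $\E_{t'}X_j=U-q(U-\E U)$. Let $Z^\circ$ be the integrand of the martingale $\E_uX_j$ on $[t',t_j]$, and let $e^\circ=\int_{t'}^{t_j}\|Z^\circ\|^2$. Then
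\[
e/2\leq(1-q)e\leq e^\circ\leq e+4\bar R^2q.
\]
We replace \eqref{eq:real} by
\[
Y^\circ_u=X_{j+1}-\alpha(u)V-\int_{t'}^ug^1_a\,da+\E_uX_j-\E_{t'}X_j,\qquad g^1_u=\frac{q\,\|Z^\circ_u\|^2}{e^\circ}\,(U-\E U).
\]
We still have $Y^\circ_{t_j}=X_j$. Denote by $g^2$ the driver of the moves. On $[s'_l,s_l]$ we obtain a $C\sqrt{\ep_l}$-solution with driver $g=g^1+g^2$, where
\begin{equation}\label{eq:block}
\tfrac12\leq\En^\circ\leq C,\qquad K^\circ[s'_l,s_l]\leq C,\qquad\|g^1_u\|\leq2\bar R\,\theta_l\|Z^\circ_u\|^2,\qquad\int_{s'_l}^{s_l}\|g^2\|\leq\ep_l.
\end{equation}
Here $C$ does not depend on $l$ or $\ep_l$.

The final value $X^l$ of this block is a function of its initial value $X^{l+1}$ and of the Brownian increments on $[s'_l,s_l]$. If a fresh sample is used in the block, $X^l$ does not depend on $X^{l+1}$. These events are independent and have probability at least $1-e^{-\theta_l}$. Since $\sum\theta_l=\infty$, infinitely many of them occur almost surely.

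Start the recursion at a level $l'$ from any variable in $\LL_{s_{l'}}$ of law $\mu^{l'}$. The value obtained at level $l$ has law $\mu^l$, and almost surely it does not depend on $l'$ for large $l'$. Letting $l'\to\infty$, we get variables $X^l\in\LL_{s_l}$ of law $\mu^l$ which satisfy all the recursions. Set $\xi=X^0$.

\step{Step 3: An exact solution.} Consider the maximal solution with driver $g$ and value $X^l$ at time $s_l$. By \eqref{eq:block}, we can fix $k$, independent of $l$, larger than $K^\circ[s'_l,s_l]$ and than $2P+8(\En^\circ+1)/r$.

As long as $K[u,s_l]\leq k$, Lemma \ref{lem:stab} gives $\int_u^{s_l}\|Z-Z^\circ\|^2\leq1$, provided $\ep_l$ is small. Then $K[u,s_l]<k$ by \eqref{eq:dK}. By continuity and Theorem \ref{thm:max}, the solution exists on $[s'_l,s_l]$. We fix $\ep_l\leq2^{-l}$ so small that
\begin{equation}\label{eq:close}
\|Y_{s'_l}-X^{l+1}\|^2+\int_{s'_l}^{s_l}\|Z-Z^\circ\|^2\leq4^{-l-1}r^2.
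\end{equation}

The data of this block do not involve the Brownian increments on $[s_{l+1},s'_l]$. The solution is, piecewise, a limit of the scheme, which uses only conditional expectations and $\Pi$. By Lemma \ref{lem:proj}(ii) it does not involve these increments either, so $Y_{s'_l}\in\LL_{s_{l+1}}$.

On $[s_{l+1},s'_l]$, let $Y$ be the image under $\Pi$ of the segment from $X^{l+1}$ to $Y_{s'_l}$. This is a Lipschitz curve in $\tC\cap\LL_{s_{l+1}}$ of length at most $2^{-l}$. It solves the equation with $Z=0$, $dK=0$ and driver $g^2=-dY/du$. We also set $Z^\circ=0$ and $g^1=0$ on this interval.

Pasting the pieces gives a solution on every $[s,T]$, $s>0$, with driver $g=g^1+g^2$. Let $\theta(u)=\theta_l$ on $(s_{l+1},s_l]$. By \eqref{eq:block}, \eqref{eq:close} and $\sum\theta_l^2<\infty$,
\[
\int_0^T\|Z\|^2=\infty,\qquad\int_0^T\big(\theta^2\|Z\|^2+\|Z-Z^\circ\|^2+\|g^2\|\big)<\infty.
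\]

\step{Step 4: A Lipschitz driver.} Let $\gamma=c_0(1+\theta^2\|Z\|^2+\|Z-Z^\circ\|^2+\|g^2\|)$, with $c_0$ such that $\int_0^T\gamma=T$. By \eqref{eq:block},
\[
\|g\|\leq C\big(\theta\|Z\|^2+\|Z-Z^\circ\|^2+\|g^2\|\big)\leq C'\big(\sqrt\gamma\,\|Z\|+\gamma\big).
\]
Pass to the deterministic clock $t=\int_0^u\gamma$. The process $\bar B_t=\int_0^u\sqrt\gamma\,dB$ is a Brownian motion which generates the time-changed filtration. In the new time the solution has integrand $\bar Z=Z/\sqrt\gamma$ and driver $\bar g=g/\gamma$, and $\|\bar g_t\|\leq C'(1+\|\bar Z_t\|)$. Hence
\[
f(t,y,z,\lambda)=\frac{\bar g_t}{1+\|\bar Z_t\|}\Big(1+\Big(\int|z'|^2\,\lambda(dy',dz')\Big)^{1/2}\Big)
\]
satisfies \A{Hf}, with $\sup_t\|f^0_t\|<\infty$, and it equals $\bar g$ along our solution. Since $\int_0^T\|\bar Z\|^2=\infty$, uniqueness shows that the data $(\xi,f)$ admit no solution on $[0,T]$. These data are functionals of $\bar B$, and the same functionals of $B$ give the required example.
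\end{proof}

\begin{rem}
The driver just constructed depends on the law of $Z$. We do not know whether existence for all law-independent drivers already implies \A{HL} under \A{Hk}. Theorem \ref{thm:global} has no such restriction, since statement (a) uses only drivers $g(\omega,t)$.
\end{rem}

\subsection{Linear constraints}
Under \A{HH}, we call $\mu$ a \emph{trap} if $H(\mu)=0$ and
\[
\int\nabla\varphi(x)\cdot\ld H(\mu)(x)\,\mu(dx)\geq0\qquad\text{for all convex }\varphi\in C^{1,1}.
\]
At a trap, the inward normal increases the law in the convex order. In example \eqref{eq:example}, the standard Gaussian law is a trap.

\begin{prop}\label{prop:trap}
Under \A{HH}, an admissible set has no trap.
\end{prop}

\begin{proof}
Let $\mu$ be a trap, $v=\ld H(\mu)$, and $s>0$ small. Since $\varphi(x+sv(x))\geq\varphi(x)+s\nabla\varphi(x)\cdot v(x)$ for convex $\varphi$, we have $\mu\preceq(\mathrm{id}+sv)\sharp\mu$. By Strassen's theorem there are $X,X'$ of law $\mu$ with $\E[X+sv(X)|X']=X'$. Moreover
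\[
\|X+sv(X)-X'\|^2=\|X+sv(X)\|^2-\|X\|^2=O(s),
\]
so $\|X-X'\|=O(\sqrt s)$. Let $U=\E[X|X']$. Then
\[
\|U-(X'-sv(X'))\|\leq s\|v(X)-v(X')\|\leq sL_H\|X-X'\|=O(s^{3/2}).
\]
By Lemma \ref{lem:proj}(i), $\Pi(X'-sv(X'))=X'$. The descent from $\mu$ to $[\Pi U]$ therefore ends within $O(s^{3/2})$ of $\mu$, and its push is at least $\beta s-O(s^{3/2})$. Its gain $e=\|X-U\|^2$ is $O(s)$, and by \eqref{eq:push} it is at least $r\beta s/4$ for small $s$. Now \A{HL} gives $\Phi(\mu)\leq\Phi(\mu)-r\beta s/4+O(s^{3/2})$, which is impossible.
\end{proof}

The converse holds when $H(\mu)=\int h\,d\mu$ and $h$ satisfies the following assumption.
\begin{description}
\item[(Hh)] $h\in C^{1,1}$, $\sup h>0$, $\nabla h\neq0$ on $\{h\leq0\}$, and there are $R_0,c>0$ such that $x\cdot\nabla h(x)\leq-c|x|^2$ for $|x|\geq R_0$.
\end{description}
In this case \A{HH} and \A{Hk} hold. Indeed, $|\nabla h|^2\geq c'(1+|x|^2)$ on $\{h\leq0\}$, and $\{h\geq0\}$ is compact. So $|\nabla h|^2+\lambda_0h\geq\beta^2$ on $\R^n$ for some small $\lambda_0,\beta>0$, which gives \A{HH}. Next, $h(x)\leq C-c|x|^2/2$, so $\C$ is bounded. Finally, the normals are nonnegative multiples of $\nabla h(X)$, whose norm is bounded on $\tC$, and this gives \A{Hk}.

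\begin{thm}\label{thm:lin}
Let $\C=\{\mu:\int h\,d\mu\geq0\}$, where $h$ satisfies \A{Hh}. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has a solution on $[0,T]$ for all $\xi\in\tC$ and all $f$ satisfying \A{Hf}.
\item[(b)] The set $\C$ is admissible.
\item[(c)] There is no trap.
\item[(d)] There are a convex $\varphi\in C^{1,1}$ and $\lambda\in\R$ such that $\nabla\varphi\cdot\nabla h\leq\lambda h-1$ on $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:conf}, (a) and (b) are equivalent. By Proposition \ref{prop:trap}, (b) implies (c).

Assume (c), and let $D=\{|x|\leq R_0+1\}$. The functions $\nabla\varphi\cdot\nabla h-\lambda h$, with $\varphi\in C^{1,1}$ convex and $\lambda\in\R$, form a convex cone in $C(D)$. Suppose that none of them is strictly negative on $D$. The Hahn--Banach theorem then gives a probability measure on $D$ for which all of them have a nonnegative integral. As $\lambda$ may have either sign, this measure is a trap, contrary to (c). After scaling, the inequality in (d) thus holds on $D$ for some $(\varphi,\lambda)$.

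Let again $\varphi_0(x)=(|x|-R_0)_+^2$. We have $\nabla\varphi_0\cdot\nabla h\leq0$ everywhere, and $\nabla\varphi_0\cdot\nabla h\leq-2c|x|^2/(R_0+1)$ outside $D$. Since $\nabla\varphi\cdot\nabla h-\lambda h$ grows at most quadratically, adding a large multiple of $\varphi_0$ to $\varphi$ gives (d).

Assume (d), and let $\psi=|x|^2+A\varphi$. As $\C$ is bounded, we can fix $A>0$ so large that $\int\nabla\psi\cdot\nabla h\,d\mu\leq0$ whenever $\int h\,d\mu=0$. Consider a descent from $\mu$ of gain $e$, and let $U\sim\mu'$. We have $\Pi U-U=t\nabla h(\Pi U)$ for some $t\geq0$, and $\E h(\Pi U)=0$ if $t>0$. By convexity,
\[
\E\psi(\Pi U)\leq\E\psi(U)+t\,\E[(\nabla\psi\cdot\nabla h)(\Pi U)]\leq\E\psi(U)\leq\int\psi\,d\mu-e.
\]
The map $\mu\mapsto\int\psi\,d\mu$ is bounded and Lipschitz on $\C$. After adding a constant it satisfies \A{HL}, which proves (b).
\end{proof}

\noindent\textbf{Examples.} If $n=1$, every $h$ satisfying \A{Hh} gives an admissible set, however far it is from being concave. Indeed, $\{h>0\}$ is an interval, and it contains a compact interval $I$ with $h'>0$ to the left of $I$ and $h'<0$ to its right. Testing with $\varphi=\mathrm{dist}(\cdot,I)^2$ shows that a trap must be supported in $I$. This is incompatible with $\int h\,d\mu=0$.

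If $n\geq2$, let $h=1-|\Psi|^2$, where $\Psi$ is a smooth diffeomorphism of $\R^n$ equal to the identity outside a compact set. Then \A{Hh} holds. Choose $\Psi$ so that $\{h\geq0\}$ is bent like a horseshoe, with two boundary points $a\neq b$ facing each other across the gap. This means that $\nabla h(a)$ and $\nabla h(b)$ are positive multiples of $a-b$ and $b-a$ respectively. Let $\mu=p\delta_a+(1-p)\delta_b$, with $p|\nabla h(a)|=(1-p)|\nabla h(b)|$. Then $\int\nabla\varphi\cdot\nabla h\,d\mu$ is a positive multiple of $(\nabla\varphi(a)-\nabla\varphi(b))\cdot(a-b)$, so $\mu$ is a trap. Some data therefore have no solution, although a change of the space variable turns the constraint into the concave constraint $\E|Y_t|^2\leq1$.

\end{document}
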